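\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{context}[theorem]{Context}

\newcommand{\bV}{{\bf V}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Lim}{{\rm Lim}}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
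\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\vare}{\varepsilon}
\newcommand{\bairel}{{}^{\lambda}\lambda}
\newcommand{\name}[1]{\underset{\sim}{#1}{}}

\begin{document}

\title{Hechler's theorem for normal filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be a regular uncountable cardinal, possibly $\omega_1$. We
prove a version of Hechler's theorem which prescribes the cofinal type of
$\bairel$ modulo all normal filters of the ground model at once. Under GCH it
gives an exact description of the ways in which the dominating number, or the
bounding number, can be forced to depend on a stationary set. On the pieces
of a finite partition of $\lambda$, and of any partition of $\omega_1$, the
cofinal types can be chosen independently. For infinite partitions of larger
cardinals we find an obstacle. Assuming GCH and infinitely many measurables
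above $\lambda$, and if $\lambda$ is not the successor of a singular, a
countable partition admits all patterns if and only if finitely many of its
pieces have a fat union.
\end{abstract}

\maketitle

\section{Introduction}
Cummings and Shelah \cite{CS} showed that replacing the co-bounded filter on
$\lambda$ by the club filter does not change the bounding number of
$\bairel$, nor the dominating number if $\lambda>\beth_\omega$. Other normal
filters behave differently. Ros{\l}anowski and Shelah \cite{RS} applied their
theory of $\lambda$--support iterations to force two normal filters, living
on complementary stationary sets, with dominating numbers $\lambda^+$ and
$\lambda^{++}$. Their method needs an inaccessible $\lambda$, and they leave
successor cardinals open. Invariants defined modulo clubs have recently been
advocated again by Ros{\l}anowski \cite{Ro}, also for inaccessibles. We know
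of no work going beyond the example of \cite{RS} on the general question: how
can the order of $\bairel$ depend on the stationary set on which functions
are compared?

For a single ordering the answer is Hechler's theorem \cite{He}, extended to
$\lambda=\lambda^{<\lambda}$ in \cite[Theorem 1]{CS}: any well-founded
$\lambda^+$--directed order can be forced to be cofinal in $(\bairel,<^*)$.
In Section 3 we prove such a theorem for a whole system of orderings indexed
by stationary sets (Theorem \ref{main}). It applies to every uncountable
$\lambda=\lambda^{<\lambda}$, and the forcing is $({<}\lambda)$--complete and
$\lambda^+$--cc. The construction cannot simply follow a well-founded order
of coordinates, as those of \cite{He,CS} do, because a function may have to
dominate another one on $S$ and be dominated by it on $\lambda\setminus S$.
Instead, our conditions leave their obligations at the top level unfulfilled,
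and the order in which we fulfil them depends on where this level lies.

In Section 4 we determine, under GCH, exactly which functions $S\mapsto\gd_S$
and which functions $S\mapsto\gb_S$ can be obtained by such forcing (Theorems
\ref{dom} and \ref{bdd}). We also show that arbitrary well-founded
$\lambda^+$--directed orders can be placed on the pieces of a finite partition
of $\lambda$, or of any partition of $\omega_1$ (Corollary \ref{pieces}). For
instance, ${}^{\omega_1}\omega_1$ may have a scale of length $\aleph_2$ on a
given stationary co-stationary set and a scale of length $\aleph_{17}$ on its
complement.

For infinite partitions the main theorem has a hypothesis close to fatness.
In the last section we show that it cannot be dropped: in ZFC, scales of
sufficiently independent lengths on the pieces of a countable partition make
some finite union of the pieces fat (Theorem \ref{obstacle}). This leads to
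the characterization in Conclusion \ref{conc}.

We do not prove a preservation theorem for $\lambda$--support iterations at
successor cardinals; our forcing avoids the need for one. Nor do we settle
whether the dominating numbers of the co-bounded and club filters can differ
for $\lambda<\beth_\omega$.
\medskip

\noindent {\bf Notation:}\quad For undefined terms see Jech \cite{J}.
\begin{enumerate}
\item Throughout, $\lambda$ is regular and uncountable, $\NS$ is its
nonstationary ideal and $\Lim$ is the set of nonzero limit ordinals below
$\lambda$. A \emph{normal ideal} contains $\NS$ and is closed under subsets
and diagonal unions; it may be all of ${\mathcal P}(\lambda)$. Normal filters
are proper and contain the clubs.
\item Orders are strict. An order is \emph{$\lambda^+$--directed} if each
subset of size $\leq\lambda$ has a strict upper bound. Its \emph{bounding
number} is the least size of a subset with no such bound, and its
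\emph{dominating number} is the least size of a cofinal subset. A
\emph{scale} is an increasing cofinal sequence.
\item For a normal filter $\cU$ and $f,g\in\bairel$ we write $f<_\cU g$ if
$\{\delta:f(\delta)<g(\delta)\}\in\cU$. The two numbers of $(\bairel,<_\cU)$
are $\gb_\cU$ and $\gd_\cU$. When $\cU$ is generated by the clubs and a
stationary set $S$ we write $<_S$, $\gb_S$, $\gd_S$. Thus $<_\lambda$ means
domination on a club.
\item In forcing, $p\leq q$ means that $q$ is stronger. A statement is
\emph{forceable} if it is forced by some $({<}\lambda)$--complete
$\lambda^+$--cc forcing notion $\bbP$. Such a $\bbP$ preserves cofinalities
and stationary subsets of $\lambda$. For a normal filter $\cU\in\bV$, the
filter generated in $\bV^\bbP$ by $\cU$ and the clubs is called $\cU^\bbP$.
It is proper, and it is normal by the chain condition.
\item $\chi$ is a large regular cardinal and $<^*_\chi$ well orders
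$\cH(\chi)$.
\end{enumerate}

\begin{context}
\begin{enumerate}
\item[(a)] In Sections 2--4 we assume $\lambda^{<\lambda}=\lambda$.
\item[(b)] A \emph{partition} is a sequence $\langle T_i:i<\iota\rangle$,
$\iota\leq\lambda$, of disjoint stationary sets with union $\lambda$, such
that $\{\delta:(\exists i<\delta)(\delta\in T_i)\}$ contains a club. (The
last demand is automatic if $\iota<\lambda$.)
\end{enumerate}
\end{context}

\section{Preliminaries on systems and fat sets}

\begin{definition}
\label{system}
\begin{enumerate}
\item A \emph{system} is a set $W$ together with normal ideals $I(v,w)$ for
$v,w\in W$ such that, writing $v<_Sw$ for $S\in I(v,w)$:
\begin{enumerate}
\item[(a)] if $u<_Sv$ and $v<_Sw$, then $u<_Sw$;
\item[(b)] for every $A\subseteq W$ of size $\leq\lambda$ there is $w\in W$
with $v<_\lambda w$ for all $v\in A$.
\end{enumerate}
For a normal filter $\cU$ we write $v<_\cU w$ if $\cU\cap I(v,w)\neq
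\emptyset$.
\item The system is \emph{ranked over} a partition $\langle T_i:i<\iota
\rangle$ if there are ordinal valued functions $\rho_i$ on $W$ such that
$\rho_i(v)<\rho_i(w)$ whenever $v<_Sw$ for some stationary $S\subseteq T_i$.
\end{enumerate}
\end{definition}

The space $\bairel$ is itself a system in the obvious way. Its orders $<_S$
are well-founded, so some demand like (2) is needed. In a ranked system
$I(w,w)=\NS$, so each $<_\cU$ is a $\lambda^+$--directed order.

\begin{definition}
Let $F\subseteq\lambda$.
\begin{enumerate}
\item $F$ is \emph{fat} if for every club $E$ and $\gamma<\lambda$ the set
$F\cap E$ contains a closed copy of $\gamma+1$.
\item For $\Phi:{}^{<\lambda}\lambda\longrightarrow\lambda$, a
\emph{$\Phi$--chain in $F$} is an increasing continuous sequence $\langle
\delta_\vare:\vare\leq\gamma\rangle$ of members of $F$ such that
$\delta_{\vare+1}>\Phi(\langle\delta_\zeta:\zeta\leq\vare\rangle)$ for
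$\vare<\gamma$. The set $F$ is \emph{wide} if such chains exist for all
$\Phi$ and all $\gamma<\lambda$.
\item A partition is \emph{good} if finitely many of its pieces have a wide
union.
\end{enumerate}
\end{definition}

Part (2) of the next proposition follows the arguments of Friedman \cite{Fr}
and Abraham and Shelah \cite{AS}.

\begin{proposition}
\label{good}
\begin{enumerate}
\item Every finite partition is good.
\item If $\lambda$ is inaccessible, or $\lambda=\mu^+$ with $\mu^{<\mu}=\mu$,
then fat sets are wide. Every stationary subset of $\omega_1$ is wide, so
every partition of $\omega_1$ is good.
\item Adding a Cohen subset of $\lambda$ adds a good partition with $\lambda$
pieces.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad The set $\lambda$ is wide.
\medskip

\noindent(2)\quad Fix $F$ and $\Phi$. By induction on $\gamma>0$ we show that
any $\Phi$--chain $\sigma$ in $F$ with last index $\alpha$ extends to one with
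last index $\alpha+\gamma$ and with an arbitrarily large last term. The
successor step is clear. Let $\gamma$ be a limit, let $\kappa=\cf(\gamma)$,
and let $\langle\gamma_\vare:\vare\leq\kappa\rangle$ increase continuously
from $0$ to $\gamma$.

Given an increasing sequence $\langle\eta_\vare:\vare\leq\kappa\rangle$, try
to build chains $\sigma_\vare$ with last index $\alpha+\gamma_\vare$. Put
$\sigma_0=\sigma$, and let $\sigma_{\vare+1}$ be the $<^*_\chi$--first suitable
extension of $\sigma_\vare$ whose last term exceeds $\eta_\vare$. At a limit
stage append the supremum, provided that it is in $F$. The last term of
$\sigma_{\vare+1}$, when defined, is a function $\Psi$ of $\langle\eta_\zeta:
\zeta\leq\vare\rangle$. Since $|\beta|^{<\kappa}<\lambda$ for $\beta<\lambda$,
there is a club $E$ of ordinals $\eta$ such that $\Psi$ maps bounded sequences
from $\eta$ of length $<\kappa$ into $\eta$. Take the $\eta_\vare$ to form a
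closed copy of $\kappa+1$ in $F\cap E$, as high up as we wish. Then the
supremum at a limit stage $\vare$ is $\eta_\vare\in F$, so the construction
succeeds. For $\lambda=\omega_1$ we only need closed copies of $\omega+1$,
which exist in every stationary set.
\medskip

\noindent(3)\quad Force with sequences $c$ of length $<\lambda$ satisfying
$c(\delta)<1+\delta$, and let $T_i$ be the preimage of $i$ under the generic
function. Given $i,\gamma$ and a name $\name{\Phi}$, build a continuous
increasing sequence of conditions $c_\vare$ ($\vare\leq\gamma$) of infinite
lengths $\delta_\vare>i$. Let $c_{\vare+1}$ extend $c_\vare\conc\langle i
\rangle$, decide $\name{\Phi}(\langle\delta_\zeta:\zeta\leq\vare\rangle)$, and
be longer than the value decided. Then $c_\gamma\conc\langle i\rangle$ forces
that we have a $\name{\Phi}$--chain in $T_i$. So every $T_i$ is wide, and in
particular stationary.
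\end{proof}

\begin{proposition}
\label{zfc}
\begin{enumerate}
\item $\lambda<\gb_S=\cf(\gb_S)\leq\cf(\gd_S)$ for every stationary $S$.
\item For every $\kappa$, the family $\NS\cup\{S:\gb_S>\kappa\}$ is a normal
ideal.
\item If $\mu>\lambda$ and $([\mu]^{\leq\lambda},\subseteq)$ has cofinality
$\mu$, then $\NS\cup\{S:\gd_S\leq\mu\}$ is a normal ideal.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds in any $\lambda^+$--directed order, see \cite[Lemma 1]{CS}. In
(2) and (3) only diagonal unions need attention. Let $S$ be the diagonal union
of stationary sets $S_\xi$, and note that $f<_Sh$ if $f<_{S_\xi}h$ for all
$\xi<\lambda$.

For (2), bound a given family of size $\leq\kappa$ on each $S_\xi$ by a
function $h_\xi$, and take a $<_\lambda$--bound of the $h_\xi$. For (3), let
$\{f_\alpha:\alpha<\mu\}$ be dominating on every $S_\xi$. For each $x$ in a
cofinal subset of $[\mu]^{\leq\lambda}$ of size $\mu$, choose a
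$<_\lambda$--bound $h_x$ of $\{f_\alpha:\alpha\in x\}$. The functions $h_x$
are dominating on $S$.
\end{proof}

\section{Forcing with pending promises}

\begin{theorem}
\label{main}
Let $W$ be a system ranked over a good partition. There is a
$({<}\lambda)$--complete $\lambda^+$--cc forcing notion $\bbP$ which adds
functions $g_w\in\bairel$ (for $w\in W$) such that in $\bV^\bbP$:
\begin{enumerate}
\item for every $f\in\bairel$ there is $w\in W$ with $f<_\lambda g_w$;
\item for every normal filter $\cU\in\bV$ and all $v,w\in W$,
\[g_v<_{\cU^\bbP}g_w\quad\mbox{ if and only if }\quad v<_\cU w.\]
\end{enumerate}
Consequently, $\gb_{\cU^\bbP}$ and $\gd_{\cU^\bbP}$ are the bounding and
dominating numbers of $(W,<_\cU)$ as computed in $\bV$.
\end{theorem}

\begin{proof}
Let $\langle T_i,\rho_i:i<\iota\rangle$ be the partition and the ranks. Fix a
finite $\Lambda\subseteq\iota$ such that $F=\bigcup_{i\in\Lambda}T_i$ is
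wide. A wide set has stationarily many points of countable cofinality, so we
may assume that $0\in\Lambda$ and that $T_0$ has stationarily many such
points. Put $\vartheta_i=\sup\{\rho_i(w)+1:w\in W\}$. By \ref{system}(1b),
\begin{enumerate}
\item[$(*)_1$] each $\vartheta_i$ has cofinality $>\lambda$; and if
$A\subseteq W$, $|A|\leq\lambda$ and $\beta_i<\vartheta_i$ for $i<\iota$, then
$A$ has a $<_\lambda$--bound $w$ with $\rho_i(w)>\beta_i$ for all $i$.
\end{enumerate}

The \emph{coordinates} of our forcing are the members of $W$ and certain
quadruples $a=(B_a,\bar{A}^a,S_a,w_a)$ called \emph{promises} (which we assume
are not in $W$). Here $B_a$ is a set of coordinates, and $\bar{A}^a=\langle
A^a_\xi:\xi<\lambda\rangle$ codes a name for a function. At the coordinate $a$
we add a club $C_a$ such that this function is below $g_{w_a}$ on $S_a\cap
C_a$. A set $X$ of coordinates is \emph{closed} if $B_a\cup\{w_a\}\subseteq X$
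for all promises $a\in X$. Conditions and promises are defined by simultaneous
recursion.
\medskip

\noindent{\bf A condition} $p\in\bbP_X$, for a closed $X$, consists of an
ordinal $\hgt(p)<\lambda$, a set $\Dom(p)\subseteq X$ of size $<\lambda$, and
values $p(x)$ for $x\in\Dom(p)$ such that:
\begin{enumerate}
\item[(a)] if $w\in\Dom(p)\cap W$, then $p(w):\hgt(p)\longrightarrow\lambda$;
\item[(b)] if $a\in\Dom(p)$ is a promise, then $w_a\in\Dom(p)$, and $p(a)$ is
a subset of $\hgt(p)$ containing all its limit points below $\hgt(p)$;
\item[(c)] if $a$ is as in (b) and $\xi\in p(a)\cap S_a$, then there is
$(s,\gamma)\in A^a_\xi$ with $s\leq p$ and $\gamma<p(w_a)(\xi)$.
\end{enumerate}
{\bf The order} is given by: $p\leq q$ if $\hgt(p)\leq\hgt(q)$, $\Dom(p)
\subseteq\Dom(q)$, and $q(w)\rest\hgt(p)=p(w)$, $q(a)\cap\hgt(p)=p(a)$ for all
$w,a\in\Dom(p)$. We say that $q$ \emph{meets} a set $A$ of pairs if $s\leq q$
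for some $(s,\gamma)\in A$.
\medskip

For $\alpha\leq\vartheta_0$ let $X_\alpha$ consist of the $w\in W$ with
$\rho_0(w)<\alpha$ and the promises of stages $<\alpha$. {\bf A promise of
stage $\alpha<\vartheta_0$} is a quadruple $a=(B,\bar{A},S,w)$ such that:
\begin{enumerate}
\item[$(\alpha)$] $B\subseteq X_\alpha$ is closed, $|B|\leq\lambda$, $w\in W$,
and $\rho_0(a)=\alpha$, where for $j<\iota$ we put
\[\rho_j(a)=\max\big(\rho_j(w),\ \sup\{\rho_j(x)+1:x\in B\}\big);\]
\item[$(\beta)$] for each $\xi<\lambda$ we have $A_\xi\subseteq\bbP_B\times
\lambda$, and every condition in $\bbP_{X_\alpha}$ has an extension in
$\bbP_{X_\alpha}$ which meets $A_\xi$;
\item[$(\gamma)$] for some $i<\iota$, the set $S$ is a stationary subset of
$T_i\cap\Lim$, $v<_Sw$ for all $v\in B\cap W$, and $\rho_i(x)<\rho_i(w)$ for
all $x\in B$.
\end{enumerate}
Let $\cX=X_{\vartheta_0}$ and $\bbP=\bbP_\cX$. By $(*)_1$ we have $\rho_j(x)<
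\vartheta_j$ for all $x\in\cX$. For a closed $X$ put
\[X[i,\beta]=\{x\in X:\rho_i(x)<\beta\},\qquad
\|X\|_i=\sup\{\rho_i(x)+1:x\in X\}.\]
The sets $X[i,\beta]$ are closed, and $X_\alpha=\cX[0,\alpha]$.

We record some immediate facts.
\begin{enumerate}
\item[$(*)_2$] If $Y$ is closed and $q\in\bbP$, then the restriction $q\rest
Y$ (of the same height) is in $\bbP_Y$. If $q$ meets $A\subseteq\bbP_Y\times
\lambda$, then so does $q\rest Y$.
\item[$(*)_3$] The union of an increasing sequence of fewer than $\lambda$
conditions is a condition. So is the union of two conditions of the same
height which agree on their common domain.
\item[$(*)_4$] Any $w\in W$ can be added to the domain of a condition, with
the zero function as its value. After that, any promise $a$ with $w_a=w$ can
be added, with the value $\emptyset$.
\end{enumerate}
By $(*)_3$ and the $\Delta$--system lemma, $\bbP$ is $({<}\lambda)$--complete
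and $\lambda^+$--cc. The difficulty is to show that heights can be increased
at all, and that the demand $(\beta)$ survives the addition of later promises.

Let $p$ be a condition of height $\delta$. A promise $a\in\Dom(p)$ is
\emph{pending} in $p$ if $\delta\in S_a$ and $\sup(p(a))=\delta$. A closed set
$R$ is \emph{$p$--full} if it contains every pending $a$ with $w_a\in R$.
Unions of $p$--full sets are $p$--full. From $(\gamma)$ we get:
\begin{enumerate}
\item[$(*)_5$] Suppose $p\in\bbP_X$ and $\hgt(p)\in T_i$. If $a$ is pending in
$p$, then $\rho_i(a)=\rho_i(w_a)$ and $B_a\subseteq X[i,\rho_i(a)]$. Hence
every $X[i,\beta]$ is $p$--full.
\end{enumerate}

\begin{claim}
\label{pad}
Let $p\in\bbP$, $\delta=\hgt(p)$ and $\gamma^*<\lambda$. Let $R\subseteq R'$
be closed, with $R$ $p$--full. Suppose that $r\in\bbP_R$ extends $p\rest R$,
has height $>\delta$, and meets $A^a_\delta$ for every $a\in R'\setminus R$
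pending in $p$. Then $r$ and $p\rest R'$ have a common extension $r'\in
\bbP_{R'}$ of height $\hgt(r)$ such that for $x\in\Dom(p)\cap R'\setminus R$:
\begin{enumerate}
\item[$(\boxplus)$] if $x\in W$, then $r'(x)(\delta)\geq\gamma^*$; and if $x$
is a promise and $\delta+1<\hgt(r)$, then $\delta+1\in r'(x)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
For each pending $a\in R'\setminus R$ pick $(s_a,\gamma_a)\in A^a_\delta$ with
$s_a\leq r$. Let $\gamma<\lambda$ exceed $\gamma^*$ and all $\gamma_a$. We add
to $r$ the coordinates in $\Dom(p)\cap R'\setminus R$. For such a $w\in W$,
let $r'(w)$ be $p(w)$ followed by $\gamma$ and then by zeros. For such a
promise $a$, let $r'(a)$ consist of $p(a)$, the point $\delta$ if it is a
limit point of $p(a)$, and the point $\delta+1$ if $\delta+1<\hgt(r)$.

Below $\delta$, clause (c) is inherited from $p\rest R'$. Also $\delta+1\notin
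S_a$. If $\delta\in r'(a)\cap S_a$ for a new $a$, then $a$ is pending, so
$w_a\notin R$ by fullness. Thus $r'(w_a)(\delta)=\gamma>\gamma_a$.
\end{proof}

\begin{claim}
\label{amalg}
Let $X$ be closed, $p\in\bbP_X$, $\delta=\hgt(p)\in T_i$ and $\gamma^*<
\lambda$. Let $R\subseteq X$ be $p$--full, and let $r\in\bbP_R$ extend $p\rest
R$, with $\delta<\hgt(r)\in F$. Put $R_\beta=R\cup X[i,\beta]$, and assume:
\begin{enumerate}
\item[$(\otimes)$] if $a\notin R$ is pending in $p$ and $\beta=\rho_i(a)$,
then every condition in $\bbP_{R_\beta}$ with height in $F$ has extensions in
$\bbP_{R_\beta}$ which meet $A^a_\delta$ and have arbitrarily large heights in
$F$.
\end{enumerate}
Then $p$ and $r$ have a common extension in $\bbP_X$ which has height in $F$
and satisfies $(\boxplus)$ for all $x\in\Dom(p)\setminus R$.
\end{claim}

\begin{proof}[Proof of the Claim]
List the pending promises outside $R$ as $\langle a_\zeta:\zeta<\gamma
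\rangle$, $\gamma<\lambda$, so that $\beta_\zeta=\rho_i(a_\zeta)$ is
non-decreasing. Put $\beta_\gamma=\|X\|_i$, so $R_{\beta_\gamma}=X$. Every
$R_\beta$ is $p$--full by $(*)_5$, and a pending promise in $R_{\beta_\zeta}
\setminus R$ is $a_\vare$ for some $\vare<\zeta$.

Given an increasing sequence $\langle\delta_\zeta:\zeta\leq\gamma\rangle$, we
try to build an increasing sequence of conditions $r_\zeta\in
\bbP_{R_{\beta_\zeta}}$. Each $r_\zeta$ is to have height in $F$, extend
$p\rest R_{\beta_\zeta}$, and meet $A^{a_\vare}_\delta$ for all $\vare<\zeta$.
All choices are $<^*_\chi$--first.
\begin{itemize}
\item To get $r_0$, apply \ref{pad} to $r$ and $R\subseteq R_{\beta_0}$.
\item To get $r_{\zeta+1}$, use $(\otimes)$ to extend $r_\zeta$ inside
$\bbP_{R_{\beta_\zeta}}$ so that it meets $A^{a_\zeta}_\delta$ and has height
in $F$ above $\delta_\zeta$. Then apply \ref{pad} to $R_{\beta_\zeta}\subseteq
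R_{\beta_{\zeta+1}}$.
\item At a limit $\zeta$ take the union of the earlier conditions. If its
height is not in $F$, stop. Otherwise apply \ref{pad} to $\bigcup_{\vare<
\zeta}R_{\beta_\vare}\subseteq R_{\beta_\zeta}$.
\end{itemize}
The condition $r_{\zeta+1}$ depends only on $\langle\delta_\vare:\vare\leq
\zeta\rangle$. Let $\Phi$ assign to this sequence the height of $r_{\zeta+1}$
(or $0$ if it is undefined). Since $F$ is wide, we may take the $\delta_\zeta$
to form a $\Phi$--chain in $F$. Then $\delta_\zeta<\hgt(r_{\zeta+1})<
\delta_{\zeta+1}$, so at a limit $\zeta$ the union has height $\delta_\zeta\in
F$, and we never stop. Each $x\in\Dom(p)\setminus R$ enters the domain through
an application of \ref{pad}, so $r_\gamma$ is as required.
\end{proof}

\begin{claim}
\label{ext}
Let $X$ be closed and $p\in\bbP_X$. Then:
\begin{enumerate}
\item[(i)] $p$ has extensions in $\bbP_X$ with arbitrarily large heights in
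$F$;
\item[(ii)] if $a$ is a promise with $B_a\subseteq X$ and $\xi<\lambda$, then
$p$ has an extension in $\bbP_X$ which meets $A^a_\xi$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on the natural (Hessenberg) sum of the finitely many ordinals
$\|X\|_i$, $i\in\Lambda$. Thus the claim holds for $X[i,\beta]$ whenever $i\in
\Lambda$ and $\beta<\|X\|_i$.
\smallskip

\noindent{\sc Step 1:} \emph{If $\hgt(p)\in F$, then {\rm (i)} holds for $p$,
and $p$ has an extension in $\bbP_X$ with height in $T_0$.}

Let $\hgt(p)\in T_i$, where $i\in\Lambda$. Apply \ref{amalg} with
$R=\emptyset$ and with $r$ an empty condition of large height in $F$. A
pending $a$ belongs to $X$, so $\rho_i(a)<\|X\|_i$, and $(\otimes)$ follows
from $(*)_5$ and the inductive hypothesis. This gives (i). Now take a
countable $N\prec\cH(\chi)$ containing $\bbP_X,p,F$ with $\sup(N\cap\lambda)
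\in T_0$. Build an increasing $\omega$--sequence of extensions of $p$ in
$N\cap\bbP_X$ whose heights are in $F$ and cofinal in $N\cap\lambda$, and take
its union.
\smallskip

\noindent{\sc Step 2:} \emph{If $\hgt(p)\in F$, $B_a\subseteq X$ and $\alpha=
\rho_0(a)<\|X\|_0$, then $p$ has extensions in $\bbP_X$ which meet $A^a_\xi$
and have arbitrarily large heights in $F$.}

By Step 1 we may assume $\hgt(p)\in T_0$. Then $R=X[0,\alpha]$ is $p$--full,
and it includes $B_a$. By the inductive hypothesis, $p\rest R$ has an
extension $r\in\bbP_R$ which meets $A^a_\xi$ and has large height in $F$.
Apply \ref{amalg} with $i=0$. The sets occurring in $(\otimes)$ have the form
$X[0,\beta]$ with $\beta<\|X\|_0$, so $(\otimes)$ holds by the inductive
hypothesis.
\smallskip

\noindent{\sc Step 3:} \emph{{\rm (i)} holds for every $p$.}

Let $\hgt(p)\in T_i$, where now $i$ is arbitrary. Apply \ref{amalg} with
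$R=\emptyset$ as in Step 1. To check $(\otimes)$, let $a$ be pending and
$\beta=\rho_i(a)$. As $a\in X$, we have $\rho_0(a)<\|X\|_0$. Given a condition
in $\bbP_{X[i,\beta]}$ with height in $F$, extend it in $\bbP_X$ by Step 2.
Then restrict the result to $X[i,\beta]\supseteq B_a$, using $(*)_2$.
\smallskip

\noindent{\sc Step 4:} \emph{{\rm (ii)} holds.}

If $\rho_0(a)<\|X\|_0$, use Steps 3 and 2. Otherwise $X\subseteq
X_{\rho_0(a)}$, and we use $(\beta)$ and $(*)_2$.
\end{proof}

It follows from \ref{ext} that the assumption $(\otimes)$ of \ref{amalg} is
always true.

Let $G\subseteq\bbP$ be generic, and let $g_w$ and $C_a$ be the unions of the
values $p(w)$ and $p(a)$ for $p\in G$. By $(*)_4$ and \ref{ext}(i),
$g_w\in\bairel$. The set $C_a$ is closed. It is unbounded, because by
\ref{amalg} (with $R=\emptyset$) any $p$ with $a\in\Dom(p)$ has an extension
putting $\hgt(p)+1$ into $C_a$. By clause (c),
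\begin{enumerate}
\item[$(*)_6$] if $\xi\in C_a\cap S_a$, then there is $(s,\gamma)\in A^a_\xi$
with $s\in G$ and $\gamma<g_{w_a}(\xi)$.
\end{enumerate}

\noindent{\sc Proof of (1).} Let $\name{f}$ be a name for an element of
$\bairel$. For each $\xi$ fix a maximal antichain of conditions $s$ deciding
$\name{f}(\xi)$, and let $A_\xi$ consist of the pairs $(s,\gamma)$ where
$\gamma$ is the value decided by $s$. By the chain condition all these
antichains lie in $\bbP_B$ for some closed $B$ of size $\leq\lambda$. By
$(*)_1$ choose a $<_\lambda$--bound $w$ of $B\cap W$ such that $\rho_i(x)<
\rho_i(w)$ for all $x\in B$ and $i<\iota$. Then each $a_i=(B,\bar{A},T_i\cap
\Lim,w)$ is a promise of stage $\rho_0(w)$; clause $(\beta)$ holds by $(*)_2$.
By $(*)_6$ we have $f<_{T_i}g_w$ for all $i$, and hence $f<_\lambda g_w$.
\medskip

\noindent{\sc Proof of (2).} Suppose first that $v<_Sw$ and $S\in\cU$. Let
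$A_\xi$ consist of all pairs $(s,s(v)(\xi))$ where $s$ has domain $\{v\}$ and
height $\xi+1$. Whenever $S\cap T_i$ is stationary we have $\rho_i(v)<\rho_i
(w)$, and so $(\{v\},\bar{A},S\cap T_i\cap\Lim,w)$ is a promise, by $(*)_4$
and \ref{ext}(i). By $(*)_6$, $g_v<_{S\cap T_i}g_w$ for all such $i$. Hence
$g_v<_Sg_w$.

Now suppose that $\cU\cap I(v,w)=\emptyset$. We may assume $v\neq w$. Let
$Y\in\cU$, let $\name{C}$ be a name for a club, and let $p\in\bbP$, with
$v,w\in\Dom(p)$. It is enough to find $\delta\in Y$ and an extension of $p$
forcing that $\delta\in\name{C}$ and $g_w(\delta)<g_v(\delta)$.

Build a continuous increasing sequence $\langle p_\xi:\xi<\lambda\rangle$
above $p$ such that $p_{\xi+1}$ forces that $\name{C}$ meets $[\hgt(p_\xi),
\hgt(p_{\xi+1}))$. Let $\cS_\xi$ be the family of those finite intersections
of sets $S_a$, $a\in\Dom(p_\xi)$, which belong to $I(v,w)$. The diagonal union
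$Z$ of the sets $\bigcup\cS_\xi$ is in $I(v,w)$, so $Y\setminus Z$ is
stationary. Pick a limit $\delta\in Y\setminus Z$ with $\hgt(p_\delta)=
\delta$, and let $q=p_\delta$. Then $q$ forces $\delta\in\name{C}$, and
$\delta\notin\bigcup\cS_\delta$, as $\cS_\delta=\bigcup_{\xi<\delta}\cS_\xi$.

Let $R=\bigcup_{n<\omega}R^n$, where $R^0=\{w\}$ and
\[R^{n+1}=R^n\cup\bigcup\big\{B_a\cup\{a\}:a\mbox{ is pending in $q$ and }
w_a\in R^n\big\}.\]
Then $R$ is closed and $q$--full. By induction on $n$, using $(\gamma)$ and
\ref{system}(1a), every $u\in R^n\cap W$ other than $w$ satisfies $u<_Sw$ for
some finite intersection $S$ of sets $S_a$ with $a$ pending in $q$. Such an
$S$ contains $\delta$, so it is not in $\cS_\delta$. Therefore $v\notin R$.

By \ref{ext}(i), extend $q\rest R$ to $r\in\bbP_R$ with $\delta<\hgt(r)\in F$.
Apply \ref{amalg} to $q$ and $r$, with $X=\cX$ and $\gamma^*=r(w)(\delta)+1$.
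The resulting condition forces $g_w(\delta)<g_v(\delta)$.
\medskip

Finally, by (1) and (2), $(W,<_\cU)$ embeds cofinally into $(\bairel,
<_{\cU^\bbP})$. Its bounding and dominating numbers exceed $\lambda$, so they
are not changed by $\lambda^+$--cc forcing.
\end{proof}

\section{Consequences for bounding and dominating numbers}

\begin{corollary}
\label{pieces}
Let $\langle T_i:i<\iota\rangle$ be a good partition, for instance a finite
partition or any partition of $\omega_1$. Let $Q_i$ (for $i<\iota$) be
well-founded $\lambda^+$--directed orders. Then it is forceable that each
$Q_i$ embeds cofinally into $(\bairel,<_{T_i})$.
\end{corollary}

\begin{proof}
Let $W=\prod_{i<\iota}Q_i$. Put $S\in I(v,w)$ if $v(i)<w(i)$ for every $i$
such that $S\cap T_i$ is stationary, and let $\rho_i(w)$ be the rank of $w(i)$
in $Q_i$. This is a ranked system, and $v<_{T_i}w$ if and only if $v(i)<w(i)$.
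Apply \ref{main}. To embed $Q_i$, fix all the other coordinates of $w$.
\end{proof}

By \ref{good}(3), any $\lambda$ such orders can therefore be realized
simultaneously on disjoint stationary sets added by the forcing.

\begin{theorem}
\label{dom}
Assume GCH, and let $D$ assign a cardinal to each stationary subset of
$\lambda$. The statement ``$\gd_S=D(S)$ for all stationary $S\in\bV$'' is
forceable if and only if:
\begin{enumerate}
\item[(a)] $\cf(D(S))>\lambda$ for all $S$, and
\item[(b)] $\NS\cup\{S:D(S)\leq\mu\}$ is a normal ideal whenever
$\cf(\mu)>\lambda$.
\end{enumerate}
Moreover, suppose that $\langle T_i:i<\iota\rangle$ is a good partition and
that $\kappa_i>\lambda$ are regular cardinals with $\kappa_i\leq\cf(D(S))$ for
all stationary $S\subseteq T_i$. Then we may force in addition that
$\gb_S=\kappa_i$ for all stationary $S\subseteq T_i$ from $\bV$.
\end{theorem}

\begin{proof}
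In a $\lambda^+$--cc extension, $[\mu]^{\leq\lambda}\cap\bV$ is cofinal in
$[\mu]^{\leq\lambda}$, and it has size $\mu$ if $\cf(\mu)>\lambda$. So (a) and
(b) are necessary by \ref{zfc}.

For the converse it suffices to prove the last statement, since we may use the
partition with one piece and $\kappa_0=\lambda^+$. We adapt the orders of
\cite[Lemma 2]{CS}. Let $\Theta$ be the supremum of the range of $D$. For an
ordinal $\xi$ let $J_\xi$ be the least normal ideal containing all $S$ with
$D(S)\leq|\xi|$. Put
\[W=\prod_{i<\iota}\big(\kappa_i\times[\Theta]^{<\kappa_i}\big),\]
and write $w(i)=(\alpha^w_i,x^w_i)$. Let $S\in I(v,w)$ if, for every $i$ such
that $S\cap T_i$ is stationary,
\[\alpha^v_i<\alpha^w_i\quad\mbox{ and }\quad S\cap T_i\in J_\xi\mbox{ for all
}\xi\in x^v_i\setminus x^w_i.\]
This is a system, ranked by $\rho_i(w)=\alpha^w_i$. We force as in \ref{main}.

Let $S\subseteq T_i$ be stationary, and let $\nu$ be least with $S\in J_\nu$.
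Then $\nu$ is a cardinal, $\lambda<\nu\leq D(S)$, and
\[v<_Sw\quad\mbox{ if and only if }\quad\alpha^v_i<\alpha^w_i\mbox{ and }
x^v_i\cap\nu\subseteq x^w_i.\]
Thus $\gb_S=\kappa_i$ in the extension, and $\gd_S$ is the cofinality of
$\kappa_i\times[\nu]^{<\kappa_i}$ in $\bV$. If $\cf(\nu)>\lambda$, then (b)
for $\mu=\nu$ gives $D(S)=\nu$. So $\cf(\nu)\geq\kappa_i$, and by GCH this
cofinality is $\nu$. If $\cf(\nu)\leq\lambda$, then (a), and (b) for $\mu=
\nu^+$, give $D(S)=\nu^+$. So $\kappa_i\leq\nu^+$, and by GCH the cofinality
is $\nu^+$. In both cases $\gd_S=D(S)$.

An arbitrary stationary $S\in\bV$ is, modulo $\NS$, the diagonal union of the
sets $S\cap T_i$. Both $D$ and $S\mapsto\gd_S$ satisfy (a) and (b). So $D(S)$
and $\gd_S$ both equal the least cardinal of cofinality $>\lambda$ which is at
least $D(S\cap T_i)$ for all $i$ with $S\cap T_i$ stationary.
\end{proof}

\begin{remark}
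Assume GCH. Given a good partition and cardinals $\lambda<\kappa_i=\cf(
\kappa_i)\leq\cf(\mu_i)$, apply \ref{dom} to
\[D(S)=\big(\sup\{\mu_i:S\cap T_i\mbox{ is stationary}\}\big)^\lambda.\]
We get $\gb_{T_i}=\kappa_i$ and $\gd_{T_i}=\mu_i$ for all $i$. So there is no
constraint on these numbers beyond \ref{zfc}(1); in particular
$\gd_S<\gb_{\lambda\setminus S}$ is possible. Scales of lengths $\lambda^+$
and $\lambda^{++}$ on two pieces give the separation of dominating numbers
found in \cite{RS}, now for every regular uncountable $\lambda$.
\end{remark}

\begin{theorem}
\label{bdd}
Let $B$ assign a cardinal to each stationary subset of $\lambda$. The
statement ``$\gb_S=B(S)$ for all stationary $S\in\bV$'' is forceable if and
only if each $B(S)$ is regular and above $\lambda$, and $\NS\cup\{S:B(S)>
\kappa\}$ is a normal ideal for every $\kappa$.
\end{theorem}

\begin{proof}
Necessity follows from \ref{zfc}. For sufficiency let $K$ be the range of $B$,
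let $\vartheta>\sup(K)$ be regular, and put $W=\vartheta\times\prod_{\kappa\in
K}\kappa$. For a stationary $S$ declare
\[(\alpha,x)<_S(\beta,y)\quad\mbox{ if }\quad\alpha<\beta\mbox{ and }x(\kappa)
\leq y(\kappa)\mbox{ for all }\kappa\in K\mbox{ with }\kappa\geq B(S).\]
When $\alpha<\beta$, the corresponding ideal is the intersection of the ideals
$\NS\cup\{S:B(S)>\kappa\}$ over those $\kappa$ with $x(\kappa)>y(\kappa)$.
Otherwise it is $\NS$. So we have a system, ranked by the first coordinate
over the partition with one piece. The bounding number of $(W,<_S)$ is $B(S)$.
Apply \ref{main}.
\end{proof}

\section{A ZFC obstacle}

We now show that \ref{pieces} may fail for partitions which are not good. We
use a variant of the free subset property. For that property, and its relation
to measurable cardinals and to pcf theory, see Koepke \cite{Ko} and Shelah
\cite{Sh}.

\begin{definition}
An increasing sequence $\langle\theta_n:n<\omega\rangle$ of regular cardinals
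above $\lambda$ is \emph{free} if the following holds. For every $\gamma<
\lambda$ and every expansion of $(\cH(\chi),\in,<^*_\chi)$ by countably many
constants there are sets $H_n\subseteq\theta_n$ of order type $\gamma$ such
that for all $n<\omega$ and $\alpha\in H_n$,
\[\Sk\Big((H_n\cap\alpha)\cup\bigcup_{m\neq n}H_m\Big)\cap\theta_n\subseteq
\alpha.\]
Here $\Sk$ denotes the Skolem hull in the expanded structure.
\end{definition}

\begin{proposition}
\label{free}
An increasing $\omega$--sequence of measurable cardinals above $\lambda$ is
free in every $\lambda^+$--cc extension.
\end{proposition}

\begin{proof}
Let $\theta=\sup_n\theta_n$, and consider a structure in the extension. By the
chain condition there are functions $F_n:[\theta]^{<\omega}\longrightarrow
\theta_n$ in $\bV$ such that $\Sk(x)\cap\theta_n\subseteq F_n(x)$ for all
finite $x\subseteq\theta$. Work in $\bV$, and fix a normal measure on each
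$\theta_m$.

There are measure one sets $H_m\subseteq\theta_m\setminus\bigcup_{k<m}
\theta_k$ such that, for finite $x\subseteq\bigcup_mH_m$, the value $F_n(x)$
depends only on $x\cap\theta_n$ and the numbers $|x\cap H_m|$ for $m>n$.
Indeed, for each $n$ and each finite list of these numbers we apply Rowbottom's
theorem successively, starting from the largest cardinal involved. At
$\theta_m$ there are at most $2^{\theta_{m-1}}<\theta_m$ colours, and there
are only countably many lists.

For finite $x\subseteq\bigcup_{m\leq n}H_m$ let $f_n(x)<\theta_n$ be the
supremum of the countably many values $F_n(x\cup y)$, where $y\subseteq
\bigcup_{m>n}H_m$ is finite. Intersect $H_n$ with the club of ordinals closed
under $f_n$, and keep its first $\gamma$ elements.
\end{proof}

\begin{theorem}
\label{obstacle}
Let $\langle T_n:n<\omega\rangle$ be a partition of $\lambda$, and let
$\langle\theta_n:n<\omega\rangle$ be free. If $(\bairel,<_{T_n})$ has a scale
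of length $\theta_n$ for every $n$, then finitely many of the $T_n$ have a fat
union.
\end{theorem}

\begin{proof}
Suppose not. As there are only countably many finite unions, we can find one
club $E$ and one $\gamma<\lambda$ such that every closed copy of $\gamma+1$ in
$E$ meets infinitely many $T_n$. Fix scales $\langle g^n_\alpha:\alpha<
\theta_n\rangle$. Apply freeness to the structure with constants for
$\lambda$, $E$, the partition and the sequence of scales. We get sets $H_n$
with increasing enumerations $\langle\alpha^n_\vare:\vare<\gamma+2\rangle$.

For a finite partial function $b$ from $\omega$ to $\gamma+3$ let
\[N_b=\Sk\big(\{\alpha^n_\vare:n\notin\Dom(b)\mbox{ or }\vare<b(n)\}\big),\]
and let $C_b$ be the intersection of all clubs of $\lambda$ which belong to
$N_b$. Since $|N_b|<\lambda$, this is a club, and $C_b\subseteq E$. Put
$h(b,\delta)=\min(C_b\setminus(\delta+1))$. The clubs in $N_b$ are closed
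under finite intersections, so
\begin{enumerate}
\item[$(\odot)$] $h(b,\delta)=\sup\{\min(C\setminus(\delta+1)):C\in N_b\mbox{
is a club of }\lambda\}$.
\end{enumerate}
Call $(b,\delta)$ \emph{admissible} if $\delta\in C_b\cap T_n$ for some
$n\notin\Dom(b)$. There are admissible pairs with $b=\emptyset$. Choose an
admissible pair $(b,\delta)$ with $h(b,\delta)$ minimal, and let $\delta\in
T_n$. For $\vare\leq\gamma+2$ put
\[b_\vare=b\cup\{(n,\vare)\}\quad\mbox{ and }\quad\delta_\vare=h(b_\vare,
\delta).\]
The models $N_{b_\vare}$ form a continuous increasing chain inside $N_b$. By
$(\odot)$, the sequence of the $\delta_\vare$ is non-decreasing and
continuous, and $\delta_\vare\leq h(b,\delta)$.

We claim that it is strictly increasing. Let $\vare<\gamma+2$ and $\alpha=
\alpha^n_\vare$, so that $\alpha\in N_{b_{\vare+1}}$ and $N_{b_\vare}\cap
\theta_n\subseteq\alpha$. Let $C\in N_{b_\vare}$ be a club. By elementarity,
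the function $\xi\mapsto\min(C\setminus(\xi+1))$ is $<_{T_n}$--below some
member of the $n$th scale with index in $N_{b_\vare}$. So it is
$<_{T_n}$--below $g^n_\alpha$. Some club in $N_b$ witnesses this, and $\delta$
belongs to that club and to $T_n$. Hence $\min(C\setminus(\delta+1))<
g^n_\alpha(\delta)$, and by $(\odot)$ we get $\delta_\vare\leq g^n_\alpha(
\delta)$. On the other hand, the club of closure points of $g^n_\alpha$
belongs to $N_{b_{\vare+1}}$, so $g^n_\alpha(\delta)<\delta_{\vare+1}$.

Thus $\{\delta_\vare:\vare\leq\gamma\}$ is a closed copy of $\gamma+1$ in $E$.
So for some $\vare\leq\gamma$ we have $\delta_\vare\in T_m$ with $m\notin
\Dom(b)\cup\{n\}$. Then $(b_\vare,\delta_\vare)$ is admissible. Since
$\delta_{\vare+1}\in C_{b_{\vare+1}}\subseteq C_{b_\vare}$, we have
\[h(b_\vare,\delta_\vare)\leq\delta_{\vare+1}<\delta_{\gamma+2}\leq
h(b,\delta),\]
contrary to minimality.
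\end{proof}

\begin{conclusion}
\label{conc}
Assume that GCH holds, that $\lambda$ is not the successor of a singular
cardinal, and that there are infinitely many measurable cardinals above
$\lambda$. For a partition $\langle T_n:n<\omega\rangle$ of $\lambda$ the
following are equivalent.
\begin{enumerate}
\item[(a)] Finitely many of the $T_n$ have a fat union.
\item[(b)] For all well-founded $\lambda^+$--directed orders $Q_n$, it is
forceable that each $Q_n$ embeds cofinally into $(\bairel,<_{T_n})$.
\item[(c)] For all regular $\theta_n>\lambda$, it is forceable that
$\gb_{T_n}=\gd_{T_n}=\theta_n$ for every $n$.
\end{enumerate}
\end{conclusion}

\begin{proof}
By \ref{good}(2) and \ref{pieces}, (a) implies (b). Taking $Q_n=\theta_n$, we
see that (b) implies (c). Assume (c), and apply it to an increasing sequence
of measurable cardinals. In the extension there is a scale of length
$\theta_n$ on each $T_n$. By \ref{free} and \ref{obstacle}, some finite union
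of the $T_n$ is fat there. No bounded subsets of $\lambda$ were added, so this
union is fat in $\bV$.
\end{proof}

\begin{remark}
Clause (a) always holds for $\lambda=\omega_1$. It fails for a very natural
partition of every $\lambda>\aleph_\omega$, and so of every inaccessible: for
$n\geq1$ let $T_n$ be the set of ordinals of cofinality $\omega_n$, and let
$T_0$ be the rest. A closed copy of $\omega_n+1$ must meet $T_n$, so no finite
union of the pieces is fat.
\end{remark}

\begin{problem}
\begin{enumerate}
\item Are large cardinals needed in \ref{conc}? In particular, does clause (b)
hold in ${\bf L}$ for every countable partition?
\item Which pairs of functions $S\mapsto(\gb_S,\gd_S)$ are forceable, when
$\gb_S$ is not required to be constant on the pieces of a good partition?
\end{enumerate}
\end{problem}

\begin{thebibliography}{9}

\bibitem{AS} U.~Abraham and S.~Shelah, \emph{Forcing closed unbounded sets},
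J. Symbolic Logic {\bf 48} (1983), 643--657.

\bibitem{CS} J.~Cummings and S.~Shelah, \emph{Cardinal invariants above the
continuum}, Ann. Pure Appl. Logic {\bf 75} (1995), 251--268;
arXiv:math/9509228.

\bibitem{Fr} H.~Friedman, \emph{On closed sets of ordinals}, Proc. Amer. Math.
Soc. {\bf 43} (1974), 190--192.

\bibitem{He} S.~H.~Hechler, \emph{On the existence of certain cofinal subsets
of ${}^\omega\omega$}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII,
Part II, Amer. Math. Soc., 1974, 155--173.

\bibitem{J} T.~Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{Ko} P.~Koepke, \emph{The consistency strength of the free-subset
property for $\omega_\omega$}, J. Symbolic Logic {\bf 49} (1984), 1198--1204.

\bibitem{Ro} A.~Ros{\l}anowski, \emph{A case for clubs}, preprint, 2026;
arXiv:2607.23923.

\bibitem{RS} A.~Ros{\l}anowski and S.~Shelah, \emph{Reasonably complete
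forcing notions}, 2005; arXiv:math/0508272.

\bibitem{Sh} S.~Shelah, \emph{PCF and infinite free subsets in an algebra},
Arch. Math. Logic {\bf 41} (2002), 321--359; arXiv:math/9807177.

\end{thebibliography}

\end{document}
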